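\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Bf}{\mathcal{B}}
\newcommand{\sG}{\mathcal{C}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On weak maps between higher groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Noohi's description of weak maps by butterflies from crossed modules to simplicial groups of any finite length $n$, over any site. We then determine exactly when butterflies made of groups from a given class compute the whole space of weak maps: group cohomology in degrees $3,\dots,n+1$ must be killable by surjections within the class (Theorem \ref{T:main}). The criterion holds in all degrees for finite groups and for virtually polycyclic groups. It fails for Chernikov groups already when $n=2$.
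\end{abstract}

\maketitle

\section{Introduction}

Pointed connected homotopy types have strict algebraic models: crossed modules for 2-types, 2-crossed modules for 3-types, and simplicial groups of length $\le n$ for $(n+1)$-types. Strict homomorphisms between the models miss most maps of homotopy types. The remaining, \emph{weak}, maps are usually reached through cocycles or free resolutions.

For $n=1$, Noohi \cite[Theorem 8.4]{No} showed that the groupoid of weak maps from $[H_1\to H_0]$ to $[G_1\to G_0]$ is equivalent to a groupoid of diagrams called butterflies. His theorem has two features. First, it gives the entire mapping space in terms of groups and homomorphisms. Second, the only new group in a butterfly is an extension of $H_0$ by $G_1$. It is therefore finite, polycyclic or algebraic whenever the given groups are, which a free resolution would not be.

Our purpose is to extend both features to all $n$, over any site. {\bf Theorem \ref{T:butterfly}} deals with the first. Weak maps into a simplicial group of length $\le n$ are given by \emph{$n$-butterflies}, which involve $n$ new groups. Homotopies between them are given by $(n-1)$-butterflies, and so on down to isomorphisms.

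The second feature can fail when $n\ge2$, and our main result, {\bf Theorem \ref{T:main}}, says exactly when it survives. Let $\A$ be a class of groups closed under fiber products, quotients and extensions. Then $n$-butterflies with all terms in $\A$ compute the full space of weak maps, for all sources and targets with terms in $\A$, if and only if the following holds:
\begin{quote}
\emph{For $3\le k\le n+1$ and $\Gamma,A\in\A$, each class in $H^k(\Gamma,A)$ is killed by some surjection $\Gamma'\to\Gamma$ with $\Gamma'\in\A$.}
\end{quote}
For $n=1$ the condition is empty, and one recovers Noohi's theorem.

\medskip\noindent{\bf Some applications.}
We verify the condition in all degrees for finite groups, finite $p$-groups, solvable groups, virtually polycyclic groups, and unipotent algebraic groups in characteristic zero ({\bf Theorem \ref{T:examples}}). For instance, take pointed connected spaces with virtually polycyclic fundamental group and finitely many nonzero higher homotopy groups, all finitely generated. These spaces, their maps, and all higher homotopies can be described using only virtually polycyclic groups. On the other hand, some weak maps of length 2 have no butterfly of Chernikov groups, or of Lie groups, although source and target are of that kind.

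\medskip\noindent{\bf Earlier work.}
In length one, Noohi's theorem was extended to sites by Aldrovandi and Noohi \cite{AN}, who also announced a study of higher lengths. There are versions for semi-abelian categories \cite{AMMV} and for rings (see \cite{Dr}). Tatar \cite{Ta} treats three-term complexes of abelian sheaves. The closest higher version is due to Dungan \cite{Du}, from whom we take the name and the shape of $n$-butterflies. He obtains the set of homotopy classes of maps between reduced crossed complexes, with the help of a cofibrant replacement. Crossed complexes model only part of the homotopy types; they miss the 3-type of $S^2$.

It is known that mapping spaces can be computed by arbitrary spans \cite{Lo,Nu}, and Theorem \ref{T:butterfly} follows from this by a short truncation argument. The substance of the paper is Theorem \ref{T:main} and its consequences. Its proof adapts to groups the method by which Pridham \cite[\S4]{Pr} resolves higher stacks by simplicial schemes. Ellis \cite{El} proved that a connected space with finitely many nonzero homotopy groups, all finite, is modeled by a simplicial finite group. We recover this and extend it from objects to mapping spaces. For nilpotent spaces, Ekedahl \cite{Ek} gives small models of another kind, based on numerical maps.

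\medskip\noindent{\bf Organization of the paper.}
Sections \ref{S:notation} and \ref{S:review} fix notation and list the results we quote. Section \ref{S:group} contains three lemmas on simplicial groups. Butterflies are introduced in Section \ref{S:butterfly}, and the main theorem is proved in Section \ref{S:main}. In Section \ref{S:examples} we test the criterion on particular classes. Section \ref{S:two} writes out the case of 2-crossed modules.

\section{Notation and terminology}\label{S:notation}

We fix a small site. A \emph{group} is a sheaf of groups on it, an element is a local section, and \emph{onto} means an epimorphism of sheaves. The \emph{discrete case} is that of ordinary groups. A group is also regarded as a constant simplicial group. Our indices are one lower than those of \cite{No}.

We write $|\mathcal D|$ for the classifying space of a category $\mathcal D$, formed in a larger universe if necessary.

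A class $\A$ of groups is \emph{admissible} if it contains $1$ and is closed under isomorphisms, fiber products, extensions, and quotients by normal subgroups belonging to $\A$. It then contains kernels and images of homomorphisms between its members. We write $\sG_\A$ for the category of simplicial groups with all terms in $\A$. We drop $\A$ from all notation when it is the class of all groups.

\section{Quick review of simplicial groups and weak maps}\label{S:review}

\subsection{Simplicial groups}
The Moore complex of $X$ has terms $N_iX=\bigcap_{j=1}^i\Ker d_j$ and differential $\partial=d_0$. Its homology groups are the $\pi_iX$. We say that $X$ has \emph{length $\le n$} if $N_iX=1$ for $i>n$. A homomorphism is an \emph{equivalence} if it is an isomorphism on all $\pi_i$. It is a \emph{fibration} if it is onto on $N_i$ for $i\ge1$, and a \emph{trivial fibration} if it is both.

We use the following standard facts. See \cite[II.3]{Q1} and \cite{Q2}, and \cite{Br,Ja} for the passage to sheaves.
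\begin{itemize}
\item[\bf S1.] The functor $N$ preserves finite limits and short exact sequences. Each $X_p$ is naturally a finite iterated extension of copies of the $N_iX$, $i\le p$.
\item[\bf S2.] A fibration $X\to Y$ with kernel $F$ has a long exact sequence ending in $\pi_0F\to\pi_0X\to\pi_0Y$. It is onto if it is onto on $\pi_0$.
\item[\bf S3.] A homomorphism is a trivial fibration if and only if it is onto with acyclic kernel. This is also equivalent to the local right lifting property for all $\partial\Delta^q\subset\Delta^q$.
\item[\bf S4.] The map $X\to X^{\Delta^p}$ is an equivalence, and $(-)^{\Delta^p}$ preserves fibrations. Every $X\to Y$ factors functorially as an equivalence $X\to X\times_YY^{\Delta^1}$ followed by a fibration.
\item[\bf S5.] A bisimplicial group $W$ has a spectral sequence $\pi_p^h\pi_q^vW\Rightarrow\pi_{p+q}\diag W$, and another with the two directions exchanged. In particular, a map which is an equivalence on each row is an equivalence on diagonals.
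\end{itemize}
By {\bf S1}, $X$ lies in $\sG_\A$ exactly when all $N_iX$ lie in $\A$.

\subsection{Weak maps}
For admissible $\A$, the category $\sG_\A$ is a category of fibrant objects in the sense of \cite{Br}. Let $\Lo_\A$ be the $\infty$-category obtained by inverting its equivalences. We denote mapping spaces in $\Lo_\A$ by $\Map^\A$, and in the slice over $T$ by $\Map^\A_T$.

A {\bf weak map} is a morphism of $\Lo$, where all groups are allowed. Thus $\Lo$ is the usual homotopy theory of higher group stacks. In the discrete case, Kan's theorem identifies it with that of pointed connected spaces, so $\Map(H,G)\simeq\Map_*(BH,BG)$.

The following holds for any category of fibrant objects $\mathcal D$ with localization $L\mathcal D$.
\begin{itemize}
\item[\bf L1.] $L\mathcal D$ has finite limits, and $\mathcal D\to L\mathcal D$ preserves the final object and pullbacks along fibrations \cite[\S7.5]{Ci}.
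\item[\bf L2.] The fibrations with target $T$ form a category of fibrant objects whose localization is $(L\mathcal D)_{/T}$ \cite[\S\S7.5--7.6]{Ci}.
\item[\bf L3.] The classifying space of the category of spans $X\xleftarrow{\sim}E\to Y$ is naturally equivalent to the mapping space from $X$ to $Y$ in $L\mathcal D$ (Dwyer--Kan, Cisinski; see \cite{Lo}).
\end{itemize}
By {\bf L1} and {\bf L2}, the functor $\Lambda\colon\Lo_\A\to\Lo$ preserves finite limits. By {\bf L3} it detects isomorphisms, since a span is invertible exactly when its right leg is an isomorphism on all $\pi_i$. In general it is not full.

For a morphism $p\colon V\to X$, let $\Sec(p)=\Map_X(X,V)$ be its space of sections.

\begin{lem}\label{L:paths}
In an $\infty$-category with finite limits, the space of paths between $s,t\in\Sec(p)$ is naturally equivalent to
$$\Map_V(s,t)\simeq\Sec(X\times_{s,V,t}X\to X).$$
\end{lem}

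\begin{proof}
The space $\Map_V(s,t)$ is the fiber over $s$ of $t_*\colon\Map_X(X,X)\to\Map_X(X,V)$, whose source is contractible. The displayed equivalence is the universal property of the pullback.
\end{proof}

\subsection{Cohomology}
For a $\Gamma$-module $A$, let $A[r]$ be the simplicial abelian group whose Moore complex is $A$ in degree $r$. For $k\ge2$ put
$$H^k(\Gamma,A)=\pi_0\Map_\Gamma(\Gamma,\,A[k-1]\rtimes\Gamma).$$
After delooping, this is the cohomology of $B\Gamma$ relative to its base point. It has the usual long exact sequences in $A$, natural in $\Gamma$, and $H^2$ classifies extensions. In the discrete case it is ordinary group cohomology.

\section{Some simplicial group theory}\label{S:group}

\subsection{Truncating a fibration}
Let $m\ge0$. A fibration has \emph{height $\le m$} if its kernel has length $\le m$, that is, if it is an isomorphism on $N_i$ for $i>m$. The next lemma is the version for groups of Duskin's truncation; compare \cite{Wo}.

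\begin{lem}\label{L:trunc}
A fibration $X\to Y$ with kernel $F$ factors functorially as
$$X\to\tau_mX\to Y,$$
where the first map is onto and the second has height $\le m$. The induced map from $F$ to the kernel of $\tau_mX\to Y$ is an isomorphism on $\pi_i$ for $i\le m$. If $\pi_iF=0$ for $i>m$, then $X\to\tau_mX$ is an equivalence. If $X,Y\in\sG_\A$, then $\tau_mX\in\sG_\A$.
\end{lem}

\begin{proof}
The subgroup $D=\partial N_{m+1}F$ is normal in $X_m$, because $N_{m+1}F$ is normal in $X_{m+1}$ and $d_0$ is onto. Hence
$$R_q=\{x\in F_q\mid \theta^*x\in D\text{ for all }\theta\colon[m]\to[q]\}$$
defines a normal simplicial subgroup of $X$. All faces of elements of $D$ are trivial, so $R_q=1$ for $q<m$ and $R_m=D$.

Let $q>m$ and $x\in N_qF$. Then $\theta^*x=1$ unless the image of $\theta$ contains $1,\dots,q$. In that case $q=m+1$ and $\theta^*x=\partial x\in D$. Thus $x\in R_q$, and
$$NR=[\cdots\to N_{m+2}F\to N_{m+1}F\to D].$$

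Put $\tau_mX=X/R$. The kernel $F/R$ of its map to $Y$ has Moore complex $[N_mF/D\to\cdots\to N_0F]$. Moreover $\pi_iR$ is $\pi_iF$ for $i>m$ and vanishes otherwise. The assertions follow from {\bf S1} and {\bf S3}.
\end{proof}

\subsection{A strict Postnikov invariant}
The following form of the Postnikov invariant uses the generalized semi-direct product of \cite[\S7.1]{No}.

\begin{lem}\label{L:postnikov}
Let $X$ have length $\le m$, with $m\ge1$. Put $\pi=\pi_0X$ and $A=\pi_mX$. Then $X$ is the preimage of $\pi$ under a surjection
$$\widetilde X\to A[m+1]\rtimes\pi,$$
where $\pi_iX\to\pi_i\widetilde X$ is an isomorphism for $i<m$ and $\pi_i\widetilde X=0$ for $i\ge m$.
\end{lem}

\begin{proof}
The simplices of $X$ with trivial $(m-1)$-skeleton form a normal simplicial subgroup whose Moore complex is $A$ in degree $m$. Those with trivial $m$-skeleton form a subgroup with trivial Moore complex, so they are trivial. Hence $x\mapsto(\theta^*x)_{\theta\colon[m]\to[q]}$ embeds the $q$-th term of the first subgroup in a power of $A$. That subgroup is therefore $A[m]$. Since $X_m$ acts on $\pi_mX$ through $\pi$, the same embedding shows that $X$ acts on $A[m]$ through $\pi$.

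Let $C$ be the simplicial $\pi$-module with Moore complex $A\xrightarrow{=}A$ in degrees $m+1$ and $m$. It contains $A[m]$, with quotient $A[m+1]$. Set
$$\widetilde X=(C\rtimes X)\big/\{(a^{-1},a)\mid a\in A[m]\}.$$
The subgroup we divide by is centralized by $C$ and normalized by $X$. The map $(c,x)\mapsto(\bar c,\bar x)$ is a surjection to $A[m+1]\rtimes\pi$, and the preimage of $\pi$ is $X$. Finally, $\widetilde X\to X/A[m]$ is onto with acyclic kernel $C$, which gives the homotopy groups of $\widetilde X$.
\end{proof}

\subsection{Homotopy groups in $\A$}
We say that a simplicial group is \emph{of type $\A$} if all its homotopy groups lie in $\A$. Every object of $\sG_\A$ is of type $\A$.

\begin{lem}\label{L:type}
If $X$, $Y$, $T$ are of type $\A$ and $Y\to T$ is a fibration, then any fiber product $X\times_TY$ is of type $\A$.
\end{lem}

\begin{proof}
By the Mayer--Vietoris sequence, $\pi_i(X\times_TY)$ is an extension of $\pi_iX\times_{\pi_iT}\pi_iY$ by $\Coker(\pi_{i+1}X\times\pi_{i+1}Y\to\pi_{i+1}T)$. Both groups are in $\A$.
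\end{proof}

\section{Higher butterflies as weak morphisms}\label{S:butterfly}

From now on $n\ge1$.

\begin{defn}\label{D:butterfly}
Let $H$ and $G$ be simplicial groups, with $G$ of length $\le n$. An \emph{$n$-butterfly} from $H$ to $G$ is a simplicial group $E$ with homomorphisms $\sigma\colon E\to H$ and $\rho\colon E\to G$ such that:
\begin{itemize}
\item[\bf B1.] $N_iE\to N_iH\times N_iG$ is an isomorphism for $i\ge n$ and is onto for $0<i<n$;
\item[\bf B2.] $E_0\to H_0$ is onto and, with $K_i=\Ker(N_iE\to N_iH)$, the sequence
$$1\to N_nG\to K_{n-1}\to\cdots\to K_0\to1$$
is exact.
\end{itemize}
A morphism of butterflies is a homomorphism commuting with $\sigma$ and $\rho$.
\end{defn}

The only new terms of the Moore complex are $N_0E,\dots,N_{n-1}E$. Writing $\kappa$ and $\iota$ for the two components of the differential on $N_nE$, we get the picture
$$\xymatrix@R=9pt@C=14pt{
N_nH\ar[dd]\ar[dr]^{\kappa}&&N_nG\ar[dd]\ar[dl]_{\iota}\\
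&N_{n-1}E\ar[dl]^{\sigma}\ar[dr]_{\rho}\ar[dd]&\\
N_{n-1}H\ar[d]&&N_{n-1}G\ar[d]\\
\vdots&\vdots&\vdots}$$
For crossed modules and $n=1$ this is Noohi's definition, in the form given in \cite[\S9.1]{No}.

Axiom {\bf B1} says that $E\to H\times G$ is a fibration of height $\le n-1$. Given this, {\bf B2} says that $\sigma$ is an equivalence. This leads to a relative version. Let $H\to T$ and $G\to T$ be fibrations, the second of height $\le n$. An \emph{$n$-butterfly over $T$} is a fibration $E\to H\times_TG$ of height $\le n-1$ such that $E\to H$ is an equivalence. For $H,G,T\in\sG_\A$, we write $\Bf^\A_{n,T}(H,G)$ for the category of those with $E\in\sG_\A$. We omit $T$ when $T=1$.

\begin{thm}\label{T:butterfly}
Let $\A$ be admissible, and let $H\to T$ and $G\to T$ be fibrations in $\sG_\A$, the second of height $\le n$. Put $V=H\times_TG$.
\begin{itemize}
\item[\bf i.] The natural map $|\Bf^\A_{n,T}(H,G)|\to\Map^\A_T(H,G)$ is a homotopy equivalence.
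\item[\bf ii.] If $n=1$, then $\Bf^\A_{n,T}(H,G)$ is a groupoid.
\item[\bf iii.] If $n\ge2$, the space of paths between two butterflies $E$ and $E'$ is equivalent to $|\Bf^\A_{n-1,V}(E,E')|$.
\end{itemize}
In particular, $|\Bf_n(H,G)|$ is the space of weak maps from $H$ to $G$ whenever $G$ has length $\le n$.
\end{thm}

\begin{proof}
(i) Let $\mathcal Z$ be the category of spans $H\xleftarrow{\sim}E\to G$ among fibrations over $T$ in $\sG_\A$. By {\bf L2} and {\bf L3}, $|\mathcal Z|\simeq\Map^\A_T(H,G)$. Butterflies form a full subcategory of $\mathcal Z$.

Given a span, factor $E\to V$ as $E\xrightarrow{\sim}\widehat E\to V$ by {\bf S4}. Let $F$ be the kernel of $\widehat E\to V$, and let $K=\Ker(V\to H)=\Ker(G\to T)$. The kernel of the trivial fibration $\widehat E\to H$ is acyclic, and it maps to $K$ by a fibration with kernel $F$. So $\pi_iF\cong\pi_{i+1}K$, which vanishes for $i\ge n$.

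By Lemma \ref{L:trunc}, $\Omega(E)=\tau_{n-1}\widehat E$ is a butterfly, and $E\to\Omega(E)$ is a natural morphism of spans. Natural transformations give homotopies on classifying spaces. Hence $\Omega$ is a homotopy inverse of the inclusion of butterflies in $\mathcal Z$.

(ii) A morphism of 1-butterflies is an isomorphism on $N_i$ for $i\ge1$. On $N_0$ it is a morphism of extensions of $H_0$ by $N_1K$.

(iii) We have $\Map^\A_T(H,G)\simeq\Sec(V\to H)$. The section defined by $E$ is isomorphic to $E\to V$ as an object over $V$. By Lemma \ref{L:paths}, the path space is $\Map^\A_V(E,E')$. Since $E'\to V$ has height $\le n-1$, part (i) applies.
\end{proof}

\begin{rem}
For $n\ge2$ no ordinary groupoid can model these spaces, since in the discrete case $\Map(\ZZ,G)\simeq G$. Part (iii) is the substitute. Two $n$-butterflies are homotopic exactly when a single $(n-1)$-butterfly joins them, and after $n-1$ such steps one reaches a groupoid. Zig-zags are never needed.
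\end{rem}

\begin{rem}
Composition keeps the form it has in \cite[\S10.1]{No}. Let $E$ and $E'$ be $n$-butterflies from $H$ to $G$ and from $G$ to $G'$. The composite weak map is given by the span $E\times_GE'$, which is a fibration over $H\times G'$. Hence it is given by the butterfly $\tau_{n-1}(E\times_GE')$. By the proof of Lemma \ref{L:trunc}, its Moore complex has terms $N_iE\times_{N_iG}N_iE'$ for $i<n-1$, and
$$\big(N_{n-1}E\times_{N_{n-1}G}N_{n-1}E'\big)\big/\{(\iota\alpha,\kappa'\alpha)\mid\alpha\in N_nG\}$$
in degree $n-1$. If $H$ also has length $\le n$, then $E$ is invertible exactly when {\bf B2} holds with the two sides exchanged. The inverse is then the flipped diagram.
\end{rem}

\section{Butterflies inside a class of groups}\label{S:main}

By Theorem \ref{T:butterfly}, butterflies in $\A$ compute $\Map^\A(H,G)$. We now decide when this is the true space of weak maps.

\begin{thm}\label{T:main}
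For an admissible class $\A$ and an integer $n\ge1$, the following are equivalent.
\begin{itemize}
\item[\bf i.] For all $H,G\in\sG_\A$ with $G$ of length $\le n$, the map
$$|\Bf^\A_n(H,G)|\to\Map(H,G)$$
is a homotopy equivalence.
\item[\bf ii.] Every weak map from a group $\Gamma\in\A$ to such a $G$ is represented by an $n$-butterfly in $\sG_\A$.
\item[\bf iii.] Let $3\le k\le n+1$, let $\Gamma\in\A$, and let $A\in\A$ be a $\Gamma$-module. For every $c\in H^k(\Gamma,A)$ there is a surjection $\Gamma'\to\Gamma$, with $\Gamma'\in\A$, along which $c$ pulls back to zero.
\item[\bf iv.] Every simplicial group of type $\A$ with $\pi_i=0$ for $i\ge n$ is isomorphic in $\Lo$ to an object of $\sG_\A$ of length $\le n-1$.
\end{itemize}
When these hold, {\rm(i)} also holds for butterflies over any $T\in\sG_\A$.
\end{thm}

The proof passes through the following covering condition, for $m\ge0$.
\begin{itemize}
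\item[$\mathbf C_m$.] If $X$ is of type $\A$ and $\pi_iX=0$ for $i>m$, there are a group $\Gamma\in\A$ and a weak map $\Gamma\to X$ which is onto on $\pi_0$.
\end{itemize}
The main step is to build a whole simplicial model out of such covers. The usual construction by skeleta needs free products to supply the degeneracies, and these lead out of $\A$. We use finite limits instead, lowering the homotopical dimension of a resolution one step at a time, in the manner of \cite[\S4]{Pr}.

\begin{prop}\label{P:model}
Assume $\mathbf C_m$. Let $Y\in\sG_\A$, and let $Z\to Y$ be a fibration with kernel $F$. Suppose that $Z$ is of type $\A$ and that $\pi_iF=0$ for $i>m$. Then $Z$ is isomorphic in $\Lo_{/Y}$ to a fibration $E\to Y$ of height $\le m$ with $E\in\sG_\A$.
\end{prop}

\begin{proof}
For a bisimplicial group $W=(W_{p,j})$, call $W_p=W_{p,\bullet}$ its columns and $W_{\bullet,j}$ its rows. Regard $Y$ as a bisimplicial group constant in $j$. A \emph{resolution of level $\ell$} is a map $W\to Y$ such that:
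\begin{itemize}
\item[\bf R1.] $\diag W$ is isomorphic to $Z$ in $\Lo_{/Y}$;
\item[\bf R2.] every column $W_p$ is of type $\A$;
\item[\bf R3.] $\pi_iW_p=0$ whenever $i>\ell$ and $p\le m+1$.
\end{itemize}

\smallskip\noindent{\em Step 1: there is a resolution of level $m$.}
Let $W_{p,j}$ be the group of pairs $(y,z)$, where $y\in Y_p$ and $z\colon\Delta^p\times\Delta^j\to Z$ lifts the composite $\Delta^p\times\Delta^j\to\Delta^p\xrightarrow{y}Y$.

The $j$-th row is $Y\times_{Y^{\Delta^j}}Z^{\Delta^j}$. Contracting $\Delta^j$ to a vertex shows that the degeneracy map from the zeroth row $Z$ to this row is an equivalence. By {\bf S5}, $Z\to\diag W$ is an equivalence over $Y$.

The $p$-th column is $Y_p\times_{Y^{\Delta^p}}Z^{\Delta^p}$. It is of type $\A$ by {\bf S4} and Lemma \ref{L:type}. It maps to the constant group $Y_p$ by a fibration with kernel $F^{\Delta^p}$, so $\pi_iW_p=0$ for $i>m$.

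\smallskip\noindent{\em Step 2: from level $\ell$ to level $\ell-1$, for $1\le\ell\le m$.}
Apply $\mathbf C_m$ to $W_p$ for each $p\le m+1$. Represent the resulting weak map by a span, and replace its right leg by a fibration. By {\bf S2} we obtain short exact sequences of simplicial groups
$$1\to K_p\to P_p\to W_p\to1,\qquad p\le m+1,$$
with $\pi_0P_p\in\A$ and $\pi_iP_p=0$ for $i\ge1$. The long exact sequence gives $\pi_iK_p=0$ for $i\ge\ell$.

Let $\theta$ range over the finitely many monotone maps $[p]\to[q]$ with $p\le m+1$. For all $q\ge0$ define
$$W'_q=\{(w,(x_\theta)_\theta)\mid w\in W_q,\ \ x_\theta\in P_p\text{ lifts }\theta^*w\in W_p\}.$$
For $\varphi\colon[q']\to[q]$ put $\varphi^*(w,(x_\theta))=(\varphi^*w,(x_{\varphi\theta'})_{\theta'})$. This makes $W'$ a bisimplicial group over $W$, hence over $Y$. No compatibility among the $P_p$ is required.

To lift a map from a simplicial set $S$ along $W'_{\bullet,j}\to W_{\bullet,j}$ is to choose, independently for each $p\le m+1$ and each $p$-simplex of $S$, a lift of its image to $P_{p,j}$. Choices made on $\partial\Delta^q$ therefore extend locally to $\Delta^q$. By {\bf S3}, $W'\to W$ is a trivial fibration on each row, and {\bf S5} gives {\bf R1}.

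The column $W'_q$ is the pullback to $W_q$ of the surjection $\prod_\theta P_p\to\prod_\theta W_p$. So {\bf R2} follows from Lemma \ref{L:type}.

For $q\le m+1$, the identity of $[q]$ is one of the maps $\theta$. Projection to $x_{\mathrm{id}}$ gives an exact sequence
$$1\to\prod_{\theta\ne\mathrm{id}}K_p\to W'_q\to P_q\to1.$$
Both ends have $\pi_i=0$ for $i\ge\ell$. This is {\bf R3} at level $\ell-1$.

\smallskip\noindent{\em Step 3: the model.}
After $m$ applications of Step 2 we have a resolution $W$ of level $0$. Put $E'_p=\pi_0W_p$. Then $E'\in\sG_\A$ by {\bf R2}, and $\diag W\to Y$ factors through $E'$. The kernel of $W\to E'$ has connected columns, and they are acyclic for $p\le m+1$. By {\bf S5}, $\diag W\to E'$ is an isomorphism on $\pi_i$ for $i\le m+1$.

Factor $E'\to Y$ in $\sG_\A$ as an equivalence $E'\to E''$ followed by a fibration with kernel $F''$. Put $E=\tau_mE''$. By {\bf R1} we have weak maps $Z\to E''\to E$ over $Y$, and by {\bf L2} they induce maps of long exact sequences.

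By the five lemma, $\pi_iF\to\pi_iF''$ is an isomorphism for $i\le m$. Lemma \ref{L:trunc} and the hypothesis on $F$ then show that $Z\to E$ induces isomorphisms on all homotopy groups of the kernels. Also, $\pi_0Z$ and $\pi_0E$ have the same image in $\pi_0Y$. A second application of the five lemma shows that $Z\to E$ is an isomorphism on all $\pi_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We show (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow\mathbf C_{n-1}\Rightarrow$ (i), and $\mathbf C_{n-1}\Leftrightarrow$ (iv). The first implication is clear.

\smallskip\noindent{\em Proof of} (ii) $\Rightarrow$ (iii).
The class $c$ is a weak section $s$ of $G=A[k-1]\rtimes\Gamma\to\Gamma$, and $G$ has length $\le n$. Let $(E,\sigma,\rho)$ be a butterfly in $\sG_\A$ with $s\sigma\simeq\rho$. Take $\Gamma'=E_0$, which maps onto $\Gamma$ by $\sigma_0$.

On the constant subgroup $E_0\subset E$, the map $\rho$ lands in the constant subgroup $G_0=\Gamma$. Applying $\pi_0$ shows that $\rho_0=\sigma_0$. So $s\sigma_0$ is homotopic to $\sigma_0$ followed by the zero section. Since $\Map(E_0,\Gamma)=\Hom(E_0,\Gamma)$ is discrete, they are homotopic over $\Gamma$. Thus $\sigma_0^*c=0$.

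\smallskip\noindent{\em Proof of} (iii) $\Rightarrow\mathbf C_{n-1}$.
We prove $\mathbf C_m$ for $m\le n-1$ by induction. For $m=0$ take $\Gamma=\pi_0X$. For $m\ge1$ we may assume that $X$ has length $\le m$, by Lemma \ref{L:trunc}. Take $\widetilde X$ as in Lemma \ref{L:postnikov}. By induction there is a weak map $f\colon\Gamma\to\widetilde X$, onto on $\pi_0$, with $\Gamma\in\A$.

The composite of $f$ with $\widetilde X\to A[m+1]\rtimes\pi$ defines a class in $H^{m+2}(\Gamma,A)$, and $3\le m+2\le n+1$. After replacing $\Gamma$ by a suitable $\Gamma'$, this composite factors through $\pi$ up to homotopy. By {\bf L1}, $X$ is the homotopy pullback of $\pi$, so $f$ lifts to $X$. The lift is onto on $\pi_0$.

\smallskip\noindent{\em Proof of} $\mathbf C_{n-1}\Leftrightarrow$ (iv).
In one direction apply Proposition \ref{P:model} with $Y=1$. In the other, use the inclusion $E_0\to E$ of a model $E\in\sG_\A$.

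\smallskip\noindent{\em Proof of} $\mathbf C_{n-1}\Rightarrow$ (i), {\em over any $T$}.
Call a morphism $p\colon V\to X$ of $\Lo_\A$ \emph{$n$-truncated} if its homotopy kernel has $\pi_i=0$ for $i>n$. For such $p$ consider
$$\lambda_p\colon\Sec(p)\to\Sec(\Lambda p).$$

We first show that $\lambda_p$ is onto on $\pi_0$. Let $s\colon X\to V$ be a section in $\Lo$. By {\bf L2}, it is isomorphic over $V$ to a fibration $Z\to V$. Here $Z$ is of type $\A$, since it is isomorphic to $X$ in $\Lo$. The kernel of $Z\to V$ is the loop object of the homotopy kernel of $p$, so it has $\pi_i=0$ for $i>n-1$.

Proposition \ref{P:model} gives $e\colon E\to V$ in $\sG_\A$ with $\Lambda e\cong s$ over $V$. Then $\Lambda(pe)$ is invertible, and hence so is $pe$. Therefore $t=e\circ(pe)^{-1}$ is a section of $p$, and $\Lambda t\cong s$ over $V$. By Lemma \ref{L:paths}, $\Lambda t$ and $s$ lie in the same component of $\Sec(\Lambda p)$.

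Now let $t,t'\in\Sec(p)$. Since $\Lambda$ preserves finite limits, Lemma \ref{L:paths} identifies the map induced by $\lambda_p$ on paths from $t$ to $t'$ with $\lambda_{p'}$, where $p'\colon X\times_{t,V,t'}X\to X$ is the projection. It is a pullback of $t'$, so it is again $n$-truncated. Hence $\lambda_{p'}$ is onto on $\pi_0$, which means that $\lambda_p$ is injective on $\pi_0$.

Thus $\lambda_p$ is bijective on $\pi_0$ for every $n$-truncated $p$. Passing repeatedly from $p$ to $p'$ shows that it is bijective on all homotopy groups, at all base points. Applied to $H\times_TG\to H$, this gives $\Map^\A_T(H,G)\simeq\Map_T(H,G)$. Theorem \ref{T:butterfly} completes the proof.
\end{proof}

\section{The cohomological criterion in examples}\label{S:examples}

\subsection{Classes that satisfy the criterion}
It is usually easier to enlarge the coefficients than the group.

\begin{lem}\label{L:shift}
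Suppose that every class in $H^k(\Gamma,A)$, with $k\ge3$ and $\Gamma,A\in\A$, is killed by an embedding $A\subset A'$ of $\Gamma$-modules with $A'\in\A$. Then the conditions of Theorem \ref{T:main} hold for every $n$.
\end{lem}

\begin{proof}
We prove (iii) for all $k\ge2$ by induction. A class in $H^2$ dies on the extension it defines, which lies in $\A$. For $k\ge3$, the class is the coboundary of a class in $H^{k-1}(\Gamma,A'/A)$. A surjection killing the latter kills the former.
\end{proof}

For virtually polycyclic groups we use three classical results.
\begin{itemize}
\item[\bf P1.] The integral group ring of a virtually polycyclic group is Noetherian (Hall; see \cite[\S1.5]{MR}).
\item[\bf P2.] The Fitting subgroup of a virtually polycyclic group is nilpotent, with virtually abelian quotient (Mal'cev; see \cite[Chapter 2]{Se}).
\item[\bf P3.] If $U$ is finitely generated and nilpotent, the augmentation ideal $\mathfrak u\subset\ZZ U$ has a centralizing sequence of generators, and hence the Artin--Rees property. That is, a finitely generated module $M$ in which $M^U$ is essential is killed by a power of $\mathfrak u$ \cite[\S4.2]{MR}.
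\end{itemize}
The next lemma is in the spirit of the known local finiteness theorems for injective hulls over such group rings; compare \cite{Do}.

\begin{lem}\label{L:poly}
Let $\Gamma$ be virtually polycyclic, and let $A$ be a $\Gamma$-module which is finitely generated over $\ZZ$. Every $c\in H^k(\Gamma,A)$, $k\ge1$, dies in some $\Gamma$-module $A'\supset A$ which is finitely generated over $\ZZ$.
\end{lem}

\begin{proof}
The Fitting subgroup of $A\rtimes\Gamma$ contains $A$, so it has the form $A\rtimes U$. By {\bf P2}, $U$ is a nilpotent normal subgroup of $\Gamma$, a power of $\mathfrak u$ kills $A$, and $\Gamma/U$ is virtually abelian. If $A'$ solves the problem for a subgroup of finite index, then by Shapiro's lemma the module coinduced from $A'$ solves it for $\Gamma$. So we may assume that $R=\ZZ[\Gamma/U]$ is commutative.

Let $I$ be the injective hull of $A$ over $\ZZ\Gamma$. It is also injective over $\ZZ U$. Let $I'\supset A$ be the $\Gamma$-submodule of elements killed by a power of $\mathfrak u$, and let $I''\subset I$ be an injective hull of $I'$ over $\ZZ U$. Every nonzero $\ZZ U$-submodule of $I''$ meets $I'$, so it has nonzero $U$-invariants. By {\bf P3}, every finitely generated submodule of $I''$ lies in $I'$. Thus $I'=I''$ is injective over $\ZZ U$.

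Moreover $(I')^U=I^U$ is injective over $R$. The Hochschild--Serre spectral sequence gives $H^k(\Gamma,I')=0$. By {\bf P1}, the cohomology of $\Gamma$ commutes with filtered colimits. So $c$ dies in a finitely generated $\ZZ\Gamma$-module $A'$ with $A\subset A'\subset I'$. It remains to see that $A'$ is finitely generated over $\ZZ$.

The $R$-module $M=(A')^U$ is finitely generated, and $A^U$ is essential in it. Let $J\subset R$ be the annihilator of $A^U$. By the commutative Artin--Rees lemma, $J^sM\cap A^U=0$ for some $s$, so $J^sM=0$. The ring $R/J$ embeds in $\operatorname{End}_\ZZ(A^U)$, so it is finitely generated as an abelian group. Hence so are the $J^iM/J^{i+1}M$, and so is $M$.

Finally, let $A'_i\subset A'$ be the submodule killed by $\mathfrak u^i$, and let $u_1,\dots,u_d$ generate $U$. The additive map
$$A'_{i+1}\to(A'_i)^d,\qquad x\mapsto(u_1x-x,\dots,u_dx-x),$$
has kernel $M$. By induction each $A'_i$ is finitely generated over $\ZZ$. By {\bf P1}, $A'=A'_i$ for large $i$.
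\end{proof}

\begin{thm}\label{T:examples}
The conditions of Theorem \ref{T:main} hold for every $n$ when $\A$ is one of the following:
\begin{itemize}
\item[\bf a.] an admissible class of finite groups, such as all finite groups or all finite $p$-groups;
\item[\bf b.] an admissible class of discrete groups containing all abelian groups, such as solvable groups;
\item[\bf c.] the class of polycyclic groups, or of virtually polycyclic groups;
\item[\bf d.] the class of unipotent algebraic groups over a field of characteristic zero, on the fppf site.
\end{itemize}
\end{thm}

\begin{proof}
We apply Lemma \ref{L:shift}. In (a) and (b), let $A'$ be the coinduced module of all functions $\Gamma\to A$. (For finite groups, condition (iii) itself is well known; see for example \cite{DM}.) Case (c) is Lemma \ref{L:poly}.

In (d), $A$ is a vector group with a linear action. Since the powers of $\Gamma$ are affine, $H^k(\Gamma,A)$ is Hochschild cohomology. The module $A\otimes\mathcal O(\Gamma)\supset A$ is acyclic and is the filtered union of its finite-dimensional submodules. So each class dies in one of them.
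\end{proof}

\begin{cor}
Let $\A$ be as in {\rm(a)}, {\rm(b)} or {\rm(c)}. A pointed connected $(n+1)$-type with all homotopy groups in $\A$ is equivalent to $BG$ for some $G\in\sG_\A$ of length $\le n$. For any two such models $H$ and $G$,
$$\Map_*(BH,BG)\simeq|\Bf^\A_n(H,G)|.$$
Hence the objects of length $\le n$ in $\Lo_\A$ form an $\infty$-category equivalent to that of these $(n+1)$-types.
\end{cor}

\begin{proof}
Use Theorem \ref{T:main}(iv) for $n+1$, and Theorems \ref{T:main}(i) and \ref{T:butterfly}(i) for $n$.
\end{proof}

\subsection{Classes that do not}

\begin{ex}
A Chernikov group is a group with a subgroup of finite index which is a finite product of quasicyclic groups. These groups form an admissible class. Take $\Gamma=A=\mathbb Q_p/\ZZ_p$, with trivial action. We have $H^*(\Gamma,\ZZ_p)=\ZZ_p[x]$ with $x$ of degree 2, so
$$H^3(\Gamma,A)\cong H^4(\Gamma,\ZZ_p)=\ZZ_p\,x^2.$$
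A nonzero endomorphism $a\in\ZZ_p$ of $\Gamma$ acts on this group by $a^2$, hence injectively.

Suppose that a Chernikov group $\Gamma'$ maps onto $\Gamma$. Since $\Gamma$ has no proper subgroup of finite index and no proper nonzero divisible subgroup, some quasicyclic subgroup of $\Gamma'$ maps onto $\Gamma$. So $H^3(\Gamma,A)\to H^3(\Gamma',A)$ is injective. Thus no homotopically nontrivial weak map $\Gamma\to A[2]$ has a Chernikov butterfly.
\end{ex}

\begin{ex}
Finite-dimensional Lie groups, on the site of smooth manifolds, do not form an admissible class. However, the proof of (ii) $\Rightarrow$ (iii) does not use admissibility. We have $H^3(SU(2),U(1))\cong H^4(BSU(2),\ZZ)\cong\ZZ$ by \cite{Bry}. Every Lie homomorphism onto $SU(2)$ splits, since $SU(2)$ is semisimple and simply connected. So no homotopically nontrivial weak map $SU(2)\to U(1)[2]$ has a Lie butterfly. This reflects the familiar obstruction to strict finite-dimensional models of the string 2-group; compare \cite{BL}.
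\end{ex}

\section{A special case: 2-crossed modules}\label{S:two}

By Conduch\'e's theorem \cite{Co}, the Moore complex identifies simplicial groups of length $\le2$ with 2-crossed modules. In this section, subscripts refer to Moore complexes.

A 2-crossed module is a complex of $G_0$-groups $G_2\to G_1\to G_0$, where $G_0$ acts on itself by conjugation, together with a map $\{-,-\}\colon G_1\times G_1\to G_2$ such that
$$\partial\{x,y\}=xyx^{-1}({}^{\partial x}y)^{-1}.$$
The remaining axioms are identities in $G_2$, and they imply $\{x,1\}=\{1,y\}=1$. The part $G_1\to G_0$ is a pre-crossed module.

\begin{prop}\label{P:two}
A 2-butterfly between 2-crossed modules $H$ and $G$ amounts to the following data: a pre-crossed module $\partial\colon E_1\to E_0$; morphisms $\sigma$ and $\rho$ from it to $[H_1\to H_0]$ and $[G_1\to G_0]$; and $E_0$-equivariant homomorphisms $\kappa\colon H_2\to\Ker\partial$ and $\iota\colon G_2\to\Ker\partial$. They are subject to these conditions:
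\begin{itemize}
\item[\bf 1.] $(\sigma_1,\rho_1)\kappa=(\partial,1)$ and $(\sigma_1,\rho_1)\iota=(1,\partial)$;
\item[\bf 2.] for all $x,y\in E_1$,
$$xyx^{-1}({}^{\partial x}y)^{-1}=\kappa\{\sigma_1x,\sigma_1y\}\ \iota\{\rho_1x,\rho_1y\};$$
\item[\bf 3.] the maps $\sigma_0$ and $(\sigma_1,\rho_1)$ are onto, and the sequence
$$1\to G_2\xrightarrow{\iota}E_1\to H_1\times_{H_0}E_0\to1$$
is exact.
\end{itemize}
\end{prop}

\begin{proof}
By {\bf B1}, a 2-butterfly is a 2-crossed module $[H_2\times G_2\to E_1\to E_0]$. Its action on the top term and its bracket are determined by $\sigma$ and $\rho$. This gives the data and conditions 1 and 2. Condition 3 restates {\bf B2} and the rest of {\bf B1}.

Conversely, condition 2 with $x=\kappa\beta$ and $y=\iota\alpha$ shows that the images of $\kappa$ and $\iota$ commute. So $H_2\times G_2\to E_1\to E_0$ is a complex of $E_0$-groups. Put
$$\{x,y\}=(\{\sigma_1x,\sigma_1y\},\{\rho_1x,\rho_1y\}).$$
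The formula for $\partial\{x,y\}$ is condition 2. The other axioms are identities in $H_2\times G_2$. They hold in each factor, because the projections to $H$ and $G$ respect differentials, actions and brackets.
\end{proof}

By Theorem \ref{T:butterfly}, the category of these diagrams has the homotopy type of the space of weak maps from $H$ to $G$. In the discrete case this covers all pointed maps between connected 3-types. By Theorem \ref{T:examples}, if $H$ and $G$ are finite, or virtually polycyclic, one may require the same of $E_0$ and $E_1$ without changing that homotopy type.

\end{document}
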